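\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CT}{\mathrm{CT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}
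\DeclareMathOperator*{\fp}{f.p.}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{cor}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}

\title[Relative twisted homology and general hypergeometric systems]
{Relative twisted homology groups associated with general hypergeometric systems with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Matsumoto identified the local solution space of Lauricella's $F_D$, for all parameters, with a relative twisted homology group of the projective line. We extend this theorem to the general hypergeometric systems on Grassmannians, in every dimension and for every type of confluence, with no parameter excluded. The result holds more generally on flag varieties and, under an embedding condition, on any smooth projective variety. When a leading confluent parameter vanishes, one homology group is in general not enough. We obtain all the missing solutions as explicit residues and finite parts of relative twisted periods.
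\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Lauricella's system $\cF_D(a,b,c)$ is the first member of the family of general hypergeometric systems of Gelfand--Retakh--Serganova \cite{GRS} and Kimura--Haraoka--Takano \cite{KHT}. These systems govern the integrals of the $r$-form
\begin{equation}\label{eq:omega}
\omega=\prod_{i=1}^{\ell}\chi(z_i;\al_i)\cdot\Omega,\qquad
\chi(h;\al_i)=h_0^{a_i}\exp\Big(\sum_{k=1}^{n_i-1}\al_{i,k}\theta_k(h)\Big).
\end{equation}
Here $\Omega$ is the standard volume form of $\P^r$, the coefficients of $z_i(s)=\sum_{k<n_i}z_{i,k}s^k$ are linear forms, and $\log(h(s)/h_0)=\sum_{k\ge1}\theta_k(h)s^k$ for $h(s)=\sum h_ks^k$. The parameters are $\al_i=(\al_{i,0},\dots,\al_{i,n_i-1})$, where $a_i=\al_{i,0}$ and $\sum a_i=-r-1$. For $r=1$ and $n_1=\dots=n_\ell=1$, the usual normalization of the $z_i$ gives $\cF_D(a,b,c)$.

It is customary to assume that $a_i\notin\Z$ if $n_i=1$, and that $\al_{i,n_i-1}\ne0$ if $n_i\ge2$. For $\cF_D(a,b,c)$, Matsumoto \cite[Theorem 8.2]{M} proved that no assumption is needed. He deletes the points where $\omega$ is branched or has a pole, and takes twisted homology relative to the other marked points. Integration of $\omega$ then identifies this group with the local solution space.

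In higher dimension the closest results are the following. Integrals give all solutions of an $A$-hypergeometric system with non-resonant parameter, by \cite{GKZ} and, in the confluent case, by \cite{ET}. Lee and Zhang \cite{LZ} use relative homology for certain rational semi-nonresonant parameters. Steiner \cite{St} describes normal $A$-hypergeometric modules, for all parameters, as Fourier transforms of mixed direct images. This applies to (\ref{eq:omega}) when all $n_i=1$, but the general confluent system is not defined by a torus action. Tanisaki \cite{T} studies holonomicity and integral representations of systems of Gelfand type through Radon transforms. Tautological systems attached to one line bundle on a flag variety are identified with Gauss--Manin systems in \cite{HLZ} and \cite{GRSSW}.

In this paper we extend Matsumoto's theorem to all $r$, all $(n_1,\dots,n_\ell)$ and all parameters. We also replace $\P^r$ by a smooth projective variety $Y$, and linear forms by members of base-point-free linear systems $V_i$. The only hypothesis is that the $V_i$ for which $\chi(\,\cdot\,;\al_i)$ is not a polynomial jointly embed $Y$. It is automatic for complete linear systems on $\P^r$ and on all flag varieties. Our main result, Theorem \ref{th:main}, is an explicit isomorphism
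$$
\bigoplus_\ka H_{r-|\ka|}(T_\ka,D_\ka;\cL_\ka)\ \xrightarrow{\ \sim\ }\ \Sol_z(\al).
$$

If no leading confluent parameter vanishes, there is one summand, and the map is $\gamma\mapsto\int_\gamma\omega$. The exponents $a_i$ are arbitrary, and Matsumoto's rule prescribes the pair $(T,D)$.

If leading parameters vanish, two new things occur. First, there are further summands supported on complete intersections in $Y$, and their solutions are Taylor coefficients of periods. Second, if $\al_i=(a_i,0,\dots,0)$ with $a_i\in\Z$ and $-n_i<a_i<0$, chains must be allowed to end on the hypersurface $z_i(\ep)=0$, and one takes the finite part as $\ep\to0$.

In \S\S\ref{sec:hom} and \ref{sec:cohom} we construct the relative groups and derive their duality from Hien's theorem \cite{H}. In \S\ref{sec:direct} we express the system as an integral transform of the $\cD$-module $\cN$ of the character $\chi$. This viewpoint is that of \cite{T}, and the Koszul argument is modelled on \cite{MMW} and \cite{GRSSW}. The main new step is \S\ref{sec:decomp}. There we show that each factor of $\cN$ is an exterior power of a module in one variable, and use this to decompose $\cN$ for every $\al$. Exterior power structures on cohomology at Veronese points are known from \cite{IK} and \cite{K}. The theorem is proved in \S\ref{sec:iso}.

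The embedding hypothesis cannot be omitted for general $Y$ (Example \ref{ex:fail}). We do not determine the kernel of the period map when it fails, and we do not extend the intersection forms of \cite{M}. Standard facts on $\cD$-modules are used as in \cite{HTT}.

\section{The system $\cF(\al)$}\label{sec:system}
Let $Y$ be a connected smooth complex projective variety of dimension $r\ge1$. For $1\le i\le\ell$ we fix a line bundle $L_i$, a base-point-free subspace $V_i\subset H^0(Y,L_i)$, an integer $n_i\ge1$ and $\al_i\in\C^{n_i}$. Let $Z=\bigoplus V_i^{n_i}$ be the space of tuples of polynomials $z_i(s)=\sum_{k<n_i}z_{i,k}s^k$. We write $b=(i,k)$ for a double index, $\N_0=\{0,1,\dots\}$, $a=(a_i)$ and $L^d=\bigotimes L_i^{d_i}$.

We also fix a \emph{density} $\Omega$. It assigns to each local frame $e=(e_1,\dots,e_\ell)$ of the $L_i$ a nowhere vanishing holomorphic $r$-form $\Omega_e$, defined up to a constant factor, such that $\Omega_{ge}=\prod g_i^{a_i}\,\Omega_e$. By Hodge theory a density exists if and only if
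\begin{equation}\label{eq:c1}
\sum a_ic_1(L_i)=c_1(K_Y)\quad\text{in }H^2(Y,\C).
\end{equation}
Formula (\ref{eq:omega}) now means $\omega=\prod\chi(z_i/e_i;\al_i)\,\Omega_e$. For a rational frame $e$ and a rational $r$-form $\varphi\neq0$, the form $d\log(\Omega_e/\varphi)$ is meromorphic on $Y$, hence rational. Thus the connections below are algebraic.

\begin{definition}
Let $m_i\ge1$ be the least integer such that $\al_{i,k}=0$ for all $k\ge m_i$. The index $i$ is \emph{entire} if $m_i=1$ and $a_i\in\N_0$, and \emph{polar} otherwise. A polar index is \emph{logarithmic} if $m_i=1$ and $-a_i\in\{1,\dots,n_i-1\}$.
\end{definition}

Except in Example \ref{ex:fail}, we assume that
\begin{equation}\label{eq:E}\tag{E}
Y\longrightarrow\prod_{i\ \mathrm{polar}}\P(V_i^*)\quad\text{is a closed embedding.}
\end{equation}
If all $V_i$ are very ample, this only asks for one polar index. By (\ref{eq:c1}), such an index exists whenever $K_Y$ is not nef.

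Let $R$ be the subalgebra of $\bigoplus_{d\in\N_0^\ell}H^0(Y,L^d)$ generated by the $V_i$. Introduce variables $y_b$, and put $|\nu|=(\sum_k\nu_{i,k})_i\in\N_0^\ell$ for a monomial $y^\nu$. For an $\N_0^\ell$-graded $R$-module $M$ set
$$\widetilde M=\C[Z]\otimes\bigoplus_\nu M_{|\nu|}\,y^\nu .$$
Send the derivative in $z_b$ in the direction $v\in V_i$ to $vy_b$. This maps the constant coefficient operators on $Z$ onto $\bigoplus R_{|\nu|}y^\nu$; let $I$ be the kernel. Then $\widetilde R=\cD_Z/\cD_ZI$. We regard $z_b$ as the tautological element of $\C[Z]\otimes V_i$.

A \emph{vector field of degree} $d\in\N_0^\ell$ is a derivation $\xi$ of degree $d$ of the sheaf of algebras $\bigoplus_{c\in\Z^\ell}L^c$. Locally $\xi(g)=e^dw(g)$ for functions $g$ and $\xi(e_i)=c_ie^de_i$, with a vector field $w$ and functions $c_i$ on $Y$. Its divergence with respect to $e^{-a}\Omega_e\wedge\bigwedge de_i/e_i$ is the global section
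$$
\dv\xi=e^d\Big(\frac{\Lie_w\Omega_e}{\Omega_e}+\sum_ic_i(d_i-a_i)\Big)
$$
of $L^d$. We call $\xi$ \emph{admissible} if $\xi(R)\subset R$ and $\dv\xi\in R$.

\begin{definition}
The system $\cF(\al)$ is generated by $I$ and the operators
\begin{align}
&\sum_{l<n_i-k}z_{i,l}\,y_{i,l+k}-\al_{i,k}&&(1\le i\le \ell,\ 0\le k<n_i),\label{eq:euler}\\
&y^\nu\Big(\dv\xi+\sum_b\xi(z_b)y_b\Big)&&(\xi\text{ admissible},\ |\nu|=\deg\xi).\label{eq:stokes}
\end{align}
We denote the quotient of $\cD_Z$ by $\cM$, and the space of germs of holomorphic solutions at $z$ by $\Sol_z(\al)$.
\end{definition}

Call a set $\Xi$ of admissible fields \emph{sufficient} if their degrees satisfy $d_i=0$ for all entire $i$, and their parts $w$ span every tangent space of $Y$. Proposition \ref{prop:direct} shows that in (\ref{eq:stokes}) it is enough to let $\xi$ run through a sufficient set.

\begin{example}\label{ex:systems}
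(1) Let $Y=\P^r$ and $V_i=H^0(\cO(1))$. Since $\sum a_i=-r-1$, condition (\ref{eq:E}) holds. The Lie algebra $\mathfrak{sl}_{r+1}$ is sufficient. If $z_b=\sum_\mu z_{\mu b}t_\mu$, then $\cF(\al)$ is generated by
\begin{equation}\label{eq:KHT}
\begin{gathered}
\pa_{\mu b}\pa_{\mu'b'}-\pa_{\mu'b}\pa_{\mu b'},\qquad
\sum_bz_{\mu b}\pa_{\mu'b}+\delta_{\mu\mu'},\\
\sum_{\mu,l}z_{\mu,(i,l)}\pa_{\mu,(i,l+k)}-\al_{i,k}.
\end{gathered}
\end{equation}
This is the general hypergeometric system of \cite{GRS}, \cite{KHT}. For $\sum a_i\ne-r-1$ it has no non-zero solution.

(2) Let $Y=G/P$ with $G$ semisimple and simply connected, and let $V_i=H^0(Y,L_i)$. The map in (\ref{eq:E}) is equivariant, so it is a projection $G/P\to G/Q$ followed by an embedding. By (\ref{eq:c1}) the canonical class of the fibre $Q/P$ is nef, so this Fano variety is a point. Hence (\ref{eq:E}) always holds. The Lie algebra of $G$ is sufficient. If all $n_i=1$, then $\cF(\al)$ is a tautological system in the sense of \cite{LY}, with complex exponents.
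\end{example}

\section{Relative twisted homology groups}\label{sec:hom}
For $j=(j_i)$ with $0\le j_i\le n_i$, let $Y_j(z)$ be the subscheme of $Y$ defined by $z_{i,k}=0$ for all $i$ and all $k<j_i$. Let $X\subset Z$ be the set where every $Y_j(z)$ is empty or smooth of codimension $\sum j_i$. It is Zariski open, and dense by Bertini's theorem. For (\ref{eq:KHT}) it is the usual generic stratum. We fix $\dot z\in X$.

Put $J_i=\{1,\dots,n_i-m_i\}$, with $-a_i$ removed if $i$ is logarithmic. Let $\ka=(\ka_i)$ be a tuple of subsets $\ka_i\subset J_i$, and put $|\ka|=\sum\#\ka_i$. Take variables $\tau_{i,k}$ for $k\in\ka_i$, and a variable $\ep_i$ for each logarithmic $i$. Divide with remainder:
\begin{equation}\label{eq:div}
z_i(s)=q_i(s)\prod_{k\in\ka_i}(s-\tau_{i,k})+\rho_i(s),\qquad\deg\rho_i<\#\ka_i.
\end{equation}
For $\sigma=(z,\tau,\ep)$, let $Y_\sigma\subset Y$ be the zero locus of the $|\ka|$ coefficients of the $\rho_i$. We set
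\begin{align*}
T&=T_\ka=Y_\sigma-\bigcup_{i\ \mathrm{polar}}\{q_i(0)=0\},\\
D&=D_\ka=T\cap\Big(\bigcup_{i\ \mathrm{entire}}\{q_i(0)=0\}\ \cup\bigcup_{i\ \mathrm{logarithmic}}\{q_i(\ep_i)=0\}\Big),\\
\omega_\ka&=\prod_i\Big(\chi(q_i;\al_i)\prod_{k\in\ka_i}q_i(\tau_{i,k})\Big)\frac{\Omega}{d\rho}.
\end{align*}
Here $\Omega/d\rho$ is the Gelfand--Leray form on $Y_\sigma$. The form $\omega_\ka$ is computed in a frame and does not depend on it. If all $\ka_i$ are empty, then $Y_\sigma=Y$ and $\omega_\ka=\omega$.

By the \emph{marked polynomials} we mean the $q_i\bmod s^{m_i}$ and, for logarithmic $i$, the constants $q_i(\ep_i)$, viewed modulo $s$. There is an affine Zariski neighborhood $\overline S$ of $(\dot z,0,0)$ with the following property on $S=\overline S\cap\{\prod\ep_i\ne0\}$:
\begin{quote}
$(*)$ the coefficients of the $\rho_i$, together with any initial segments of coefficients of the marked polynomials, vanish transversally on $Y$.
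\end{quote}
Indeed, when both $q_i(0)$ and $q_i(\ep_i)$ occur, replace the second by $(q_i(\ep_i)-q_i(0))/\ep_i$. At $(\dot z,0,0)$ each system of equations is then that of some $Y_j(\dot z)$, and transversality is an open condition. For $\sigma\in S$, the variety $T$ is smooth of dimension $r'=r-|\ka|$ or empty. It is affine by (\ref{eq:E}), and $D$ has simple normal crossings.

Write $\omega_\ka=u\varphi_0$ with a rational $r'$-form $\varphi_0$. Let $\cL=\cL_\ka$ be the local system on $T$ spanned by the branches of $u$, and put
$$f=\sum_i\sum_{k\ge1}\al_{i,k}\theta_k(q_i).$$
A closed semialgebraic subset of $T$ is \emph{of rapid decay} if $f$ is proper on it and satisfies $|f|\le C_1-C_2\operatorname{Re}f$ there, for some $C_1,C_2>0$. If $f=0$, this means compact.

\begin{definition}
The group $H_k(T,D;\cL)$ is the homology of the complex of semialgebraic Borel--Moore chains with coefficients in $\cL$ and support of rapid decay, modulo those supported in $D$. We write $H_\ka$ for $H_{r'}(T,D;\cL)$ at $z=\dot z$, $\tau=0$ and small $\ep_i>0$.
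\end{definition}

For $Y=\P^1$, $L_i=\cO(1)$ and all $n_i=1$, this is the group of \cite{M}.

\begin{lemma}\label{lem:trivial}
For $\sigma$ near $\sigma_0\in S$ there are diffeomorphisms $\phi_\sigma:Y_{\sigma_0}\to Y_\sigma$, smooth and semialgebraic in all variables, with $\phi_{\sigma_0}=\mathrm{id}$. They respect $T$ and $D$, and $f_\sigma\circ\phi_\sigma-f_{\sigma_0}$ extends smoothly to $Y_{\sigma_0}$. In particular, they transport the groups $H_k(T,D;\cL)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the tuple of marked polynomials. Consider the variety of quadruples $(t,\sigma,t',g)$ with $t\in Y_{\sigma_0}$, $t'\in Y_\sigma$ and
$$\zeta(t',\sigma)=g\,\zeta(t,\sigma_0).$$
Each component of $g$ is an invertible truncated polynomial with coefficients in $\Hom(L_{i,t},L_{i,t'})$. At $(t,\sigma_0,t,1)$, varying $g$ moves all coefficients of a marked polynomial from its first non-zero one onwards. By $(*)$, varying $t'$ moves all the preceding coefficients independently. So the projection to $(t,\sigma)$ is a submersion at these points.

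Embed this variety smoothly and semialgebraically in a Euclidean space. In the fibre over $(t,\sigma)$ take the point nearest to $(t,\sigma_0,t,1)$. Since $Y_{\sigma_0}$ is compact, this is a smooth semialgebraic section for $\sigma$ near $\sigma_0$. Put $\phi_\sigma(t)=t'$. The claims follow from the invertibility of $g$ and from $\theta_k(gh)=\theta_k(g)+\theta_k(h)$.
\end{proof}

\section{Relative twisted cohomology groups and the Gauss--Manin connection}\label{sec:cohom}
A \emph{twisted form} is a product $u\varphi$, with $\varphi$ rational, which is holomorphic on $T$. Let $H^k(T,D;\cL)$ be the cohomology of the complex of twisted forms whose pull-back to every component of $D$ is zero.

\begin{proposition}\label{prop:dual}
Integration is a perfect pairing between the finite-dimensional spaces $H_k(T,D;\cL)$ and $H^k(T,D;\cL)$.
\end{proposition}

\begin{proof}
Embed $T$ in an affine space as a closed subvariety. By \L ojasiewicz's inequality, $-\operatorname{Re}f$ grows at least like a positive power of the norm on a set of rapid decay. The function $ue^{-f}$ is locally on $Y_\sigma$ a product of complex powers of meromorphic functions. Hence the integrals converge, and Stokes' theorem has no term at infinity.

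Suppose first that $D=\emptyset$. Take a normal crossing compactification of $T$ on which $f$ has no indeterminacy. In the boundary of its real oriented blow-up, let $B$ be the set where $f$ tends to infinity in a direction with negative real part. A closed semialgebraic set is of rapid decay exactly when its closure lies in $T\cup B$. Semialgebraic triangulation therefore gives
$$H_k(T;\cL)=H_k(T\cup B,B;\cL).$$
Removing from $B$ the points over boundary components that are not poles of $f$ does not change this group. By \cite[Proposition 3.4]{ET} it is thus Hien's rapid decay homology. The main theorem of \cite{H} states that, for a flat algebraic connection on a smooth quasi-projective variety, integration pairs the algebraic de Rham cohomology perfectly with the rapid decay homology of the dual connection. This proves the case $D=\emptyset$.

In general write $D=D'\cup D_1$ with $D_1$ a component. The chain complexes of $(D_1,D_1\cap D')$, $(T,D')$ and $(T,D)$ form a short exact sequence. So do the complexes of twisted forms, in the opposite order, because $T$ is affine. Integration is compatible with both sequences. We conclude by the five lemma and induction on the dimension and the number of components.
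\end{proof}

Let $(T_S,D_S)\to S$ be the total family, and let $\cH$ be the group $H^{r'}$ formed with relative twisted forms. Since $r'$ is the top degree and $T_S$ is affine, the fibre $\cH/\mathfrak m_\sigma\cH$ is $H^{r'}(T,D;\cL)$. A vector field on $S$ has a regular lift to $T_S$ tangent to $D_S$. It acts on $\cH$ by the Lie derivative along this lift. By Cartan's formula the choice of lift is irrelevant, so $\cH$ is a $\cD_S$-module. We write $\cO_\sigma$ for the ring of holomorphic germs at $\sigma$.

\begin{proposition}\label{prop:GM}
The map $\gamma\mapsto\int_\gamma$ is an isomorphism
$$H_{r'}(T,D;\cL)\simeq\Hom_{\cD_S}(\cH,\cO_\sigma).$$
The same holds for the family restricted to $\tau=0$.
\end{proposition}

\begin{proof}
Move $\gamma$ by Lemma \ref{lem:trivial}; the integrals converge locally uniformly. Choose lifts $v_l$ of the coordinate fields $\pa/\pa\sigma_l$. Extend a relative twisted $r'$-form $\psi$ to the form on $T_S$ whose contractions with the $v_l$ vanish. The extension pulls back to zero on $D_S$. Stokes' theorem on the chain swept out by $\gamma$ over a segment gives
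$$d\int_\gamma\psi=\sum_l\Big(\int_\gamma\Lie_{v_l}\psi\Big)d\sigma_l .$$
Thus $\int_\gamma$ takes holomorphic values and is $\cD_S$-linear.

Evaluation at $\sigma$ maps $\Hom_{\cD_S}(\cH,\cO_\sigma)$ to $(\cH/\mathfrak m_\sigma\cH)^*$, injectively by Taylor's formula. Its composite with $\gamma\mapsto\int_\gamma$ is bijective by Proposition \ref{prop:dual}. Hence both maps are bijective.
\end{proof}

In particular, the transport of Lemma \ref{lem:trivial} in degree $r'$ is independent of choices, and the groups $H_\ka$ form a local system on $X$.

\section{The system $\cF(\al)$ as a direct image}\label{sec:direct}
Let $A=\prod\C[s]/(s^{n_i})$, with coordinates $h_b$, and put $y_b=\pa/\pa h_b$. Define
$$
\cN=\cD_A\Big/\sum_b\cD_AX_b,\qquad X_{i,k}=\sum_{l<n_i-k}h_{i,l}y_{i,l+k}-\al_{i,k},
$$
and let $\bg$ be the class of $1$. This module is the exterior tensor product of modules $\cN_{n_i}(\al_i)$, one for each $i$. The $X_b$ commute and annihilate $\prod\chi(h_i;\al_i)$. The zero set of their symbols is the union of the conormal bundles of the finitely many $A^\times$-orbits, so the symbols form a regular sequence. Therefore the Koszul complex of right multiplication by the $X_b$ on $\cD_A$ resolves $\cN$.

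Call a $\cD_A$-module $M$ \emph{homogeneous} if it is a sum of joint eigenspaces of the $\ell$ Euler operators $\sum_kh_{i,k}y_{i,k}$, with eigenvalues, called degrees, in $a+\Z^\ell$. For an algebraic frame $e$, pull $M$ back by the smooth map $(t,z)\mapsto z(t)/e(t)$, and write the section given by $x\in M$ as $x(z/e)\Omega_e$. We glue these sheaves by
$$x(z/ge)\Omega_{ge}=g^{-d}x(z/e)\Omega_e\qquad(\deg x=a+d).$$
The result is a quasi-coherent sheaf $M^\sharp$ on $Y\times Z$, and $M\mapsto M^\sharp$ is exact. The chain rule gives commuting actions of $\cD_Z$ and of Lie derivatives along $Y$, which glue by Euler's identity. Let $\Theta_Y$ be the tangent sheaf, and let $\Phi^k(M)$ be the hypercohomology of the de Rham complex
$$
\textstyle\bigwedge^r\Theta_Y\otimes M^\sharp\to\dots\to\Theta_Y\otimes M^\sharp\xrightarrow{\ \Lie\ }M^\sharp
$$
placed in degrees $0,\dots,r$. Put $\Phi=\Phi^r$. An element $x\in M$ of degree $a$ gives a global section of $M^\sharp$, and hence a class $[x]\in\Phi(M)$.

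\begin{proposition}\label{prop:direct}
The assignment $1\mapsto[\bg]$ defines an isomorphism $\cM\simeq\Phi(\cN)$. Sufficient sets exist, and each of them defines the same system $\cF(\al)$.
\end{proposition}

\begin{proof}
For a graded $R$-module $M$, the commuting operators
$$
X'_{i,k}=\sum_ly_{i,l+k}\Big(z_{i,l}+\frac{\pa}{\pa y_{i,l}}\Big)-\al_{i,k}
$$
act on $\widetilde M$. They express right multiplication by the $X_{i,k}$. Let $K(M)$ be their Koszul complex, placed in degrees $\le0$. It is an exact functor of $M$.

Call a finitely generated $M$ \emph{negligible} if it is killed by a power of the ideal $\prod_{i\ \mathrm{polar}}V_iR$. We claim that $K(M)$ is then acyclic. By taking a prime filtration, we may assume that for some polar $i$ we have $V_iM=0$ and $M$ has a single $i$-th degree $d_i\in\N_0$. If $m_i\ge2$, then $X'_{i,m_i-1}$ is the non-zero scalar $-\al_{i,m_i-1}$ plus a nilpotent operator. If $m_i=1$, then $X'_{i,0}=d_i-a_i\ne0$. In both cases one of the operators is bijective, which proves the claim.

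For a vector bundle $\cG$ on $Y$ put $H^q_*(\cG)=\bigoplus_{d\in\N_0^\ell}H^q(Y,\cG\otimes L^d)$. This is the cohomology of the pull-back of $\cG$ to the total space $E$ of $\bigoplus L_i^{-1}$. The map $E\to\prod V_i^*$ is proper. By (\ref{eq:E}), it is a closed embedding over the set where all polar components are non-zero. Hence all $H^q_*(\cG)$ are finitely generated, and the modules
$$
H^q_*(\cG)\ \ (q>0),\qquad H^0_*(\cO_Y)/R,\qquad H^0_*(\Theta_Y)/R\overline\Xi
$$
are negligible. Here $\Xi$ is a sufficient set and $\overline\Xi$ consists of the corresponding sections $\bar\xi=e^dw$. In particular, if $d_i=c\gg0$ for polar $i$ and $d_i=0$ otherwise, all fields of degree $d$ are admissible. They form a sufficient set, by ampleness of $\bigotimes_{i\ \mathrm{polar}}L_i$.

The pull-back of the Koszul resolution of $\cN$ resolves $\cN^\sharp$ by sums of copies of $\bigoplus_\nu L^{|\nu|}y^\nu\boxtimes\cO_Z$. After tensoring with $\cG$, the rows of the resulting spectral sequence are the complexes $K(H^q_*(\cG))$. Those with $q>0$ are acyclic. So $\cG\otimes\cN^\sharp$ has no higher cohomology, and its module of global sections is $H^0K(H^0_*(\cG))$. By the claim we obtain
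$$
\Phi(\cN)=\operatorname{coker}\big(\Lie:H^0K(R\overline\Xi)\to H^0K(R)\big).
$$

The target is the quotient of $\cD_Z$ by $I$ and (\ref{eq:euler}). The map is $\cD_Z$-linear, and its source is generated by the $\bar\xi y^\nu$ with $\xi\in\Xi$ and $|\nu|=\deg\xi$. For any admissible $\xi$, the image of $\bar\xi y^\nu$ is locally
$$
e^dy^\nu\Big(\frac{\Lie_w\Omega_e}{\Omega_e}+\sum_{b=(i,k)}e_i\,w(z_b/e_i)\,y_b\Big).
$$
Adding $\sum_iX'_{i,0}(c_ie^dy^\nu)$, which is zero in $\cN^\sharp$, turns this into (\ref{eq:stokes}). Thus the image contains all operators (\ref{eq:stokes}) and is generated by those with $\xi\in\Xi$.
\end{proof}

\section{Decomposition of the module $\cN$}\label{sec:decomp}
In this section we work with one index $i$ and omit it. Thus $\al\in\C^n$ and $\ka\subset J$. Let $\cB=\C[\tau^{\pm1}]/\C[\tau]$ be the delta module on the line, and let $\Delta$ denote a Vandermonde product. We identify left and right modules by means of coordinate volume forms. Direct images are underived.

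\begin{lemma}\label{lem:basic}
$(1)$ If the index is polar, then $\cN_m(\al)\simeq\C[h_0^{\pm1},h_1,\dots,h_{m-1}]\chi$ by $\bg\mapsto\chi$.

$(2)$ If $a\in\N_0$, then $\cN_1(a)\simeq\cN_1(0)=\cD/\cD h_0y_0$ by $\bg\mapsto h_0^a\bg$.
\end{lemma}

\begin{proof}
(1) The map is bijective after inverting $h_0$. It is onto because $y_{m-1}^c\chi$ is a non-zero multiple of $h_0^{-c}\chi$. It remains to see that $h_0$ is injective on $\cN_m(\al)$. For $m\ge2$, the operator $y_{m-1}h_0-\al_{m-1}$ kills $\bg$ and is locally ad-nilpotent, so it acts locally nilpotently. Hence $y_{m-1}h_0$ is bijective. For $m=1$, use the basis formed by the $h_0^c\bg$ and $y_0^c\bg$, and the identity $h_0y_0^c\bg=(a-c+1)y_0^{c-1}\bg$.

(2) The inverse is $\bg\mapsto y_0^a\bg/a!$.
\end{proof}

We need an algebraic version of the finite part. Let $M$ be a $\cD[\ep]$-module without $\ep$-torsion. Let $\vartheta$ be a $\cD$-linear operator with $[\vartheta,\ep]=\ep$ which is nilpotent on $M^0=M/\ep M$. The generalized eigenspaces of $\vartheta$ split the $\ep$-adic filtration of each $\ep^{-c}M/\ep^cM$. This gives a functorial $\cD[\ep]$-linear \emph{expansion} $M[\ep^{-1}]\to M^0((\ep))$. We denote its constant term by $\CT$. It commutes with $\vartheta$.

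We now define the summands of $\cN_n(\al)$. If the index is not logarithmic, put $\pi(s)=s^m$ and $\cN'=\cN_m(\al)$, and ignore $\ep$ and $\CT$ in what follows. If it is logarithmic, put $\pi(s)=s(s-\ep)$ and
$$
\cN'=\cD_{\C^2}[\ep]\big/\big(h_0y_0+h_1y_1+1,\ (h_0+\ep h_1)y_1\big).
$$
These two operators commute, and their symbols form a regular sequence together with $\ep$. So $\cN'$ has no $\ep$-torsion. After inverting $\ep$ it is $\cN_1(-1)\boxtimes\cN_1(0)$ in the coordinates $h_0$ and $h_0+\ep h_1$.

For $h(s)$ of degree $<n$ write
$$
h=q\prod_{k\in\ka}(s-\tau_k)+\rho,\qquad q=\pi\hat q+\bar q,
$$
with $\deg\rho<\#\ka$ and $\deg\bar q<\deg\pi$. Note that $\#\ka+\deg\pi\le n$. The coefficients of $\rho,\bar q,\hat q$ are linear coordinates on $\C^n$, obtained from those of $h$ by a unipotent matrix over $\C[\tau,\ep]$. Let
$$
\cP_\ka=\cB^{\boxtimes\#\ka}(\rho)\boxtimes\cN'(\bar q)\boxtimes\C[\hat q].
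$$
This is a $\cD_{\C^n}[\tau,\ep]$-module. Let $\bu$ be the product of the standard generators. The chain rule defines commuting $\cD_{\C^n}$-linear operators $\pa/\pa\tau_k$ and $\vartheta=\ep\pa/\pa\ep$ on $\cP_\ka[\ep^{-1}]$. The former clearly preserve $\cP_\ka$. So does $\vartheta$, because $\bar q_0=q(0)$ and $\bar q_0+\ep\bar q_1=q(\ep)$ give
$$\vartheta\bu=\frac{dq}{ds}(\ep)\,\frac{\pa\bu}{\pa\bar q_1}.$$
Moreover $\vartheta^2=0$ modulo $\ep$, since in $\cN'/\ep\cN'$ we have
$$0=(h_1y_0)(h_0y_1)=(h_0y_0+1)h_1y_1=-(h_1y_1)^2.$$

Put $\cP^0_\ka=\cP_\ka/(\tau,\ep)\cP_\ka$. Define an element of degree $a$ in $\cP_\ka[\ep^{-1}]$ by
$$
\bw_\ka=\prod_{k\in\ka}q(\tau_k)\cdot
\begin{cases}q(0)^{a+1}\bu&\text{in the logarithmic case,}\\ \bu&\text{otherwise.}\end{cases}
$$
The negative powers of $q(0)$ make sense by Lemma \ref{lem:basic}. Finally set
\begin{equation}\label{eq:gk}
\bg_\ka=\CT\Res_{\tau=0}\ \bw_\ka\,\Delta(\tau)\prod_{k\in\ka}\frac{d\tau_k}{\tau_k^k}\ \in\cP^0_\ka .
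\end{equation}
The residue means that we apply $\prod_k\frac1{(k-1)!}(\pa/\pa\tau_k)^{k-1}$ to $\Delta(\tau)\bw_\ka$ and reduce modulo $\tau$.

\begin{theorem}\label{th:decomp}
For every $\al\in\C^n$, the assignment $\bg\mapsto(\bg_\ka)_\ka$ defines an isomorphism
$$\cN_n(\al)\simeq\bigoplus_{\ka\subset J}\cP^0_\ka .$$
\end{theorem}

We reduce this to one variable. Regard $\C^c_h$ as the space of monic polynomials of degree $c$, and map $\C^c_\tau$ to it by $h(s)=\prod(s-\tau_l)$. For a $\cD$-module $M$ on the line define
$$
\sS^cM=\Big(M^{\boxtimes c}\otimes_{\cD_\tau}\big(\C[\tau]\otimes_{\C[h]}\cD_h\big)\Big)^{\mathrm{alt}},
$$
the part of the direct image on which the symmetric group acts by the sign. For $x\in M$ put $x^{(c)}=x^{\boxtimes c}\otimes\Delta$. The same definitions apply over $\C[\ep]$. Sorting the tensor factors gives
\begin{equation}\label{eq:binom}
\sS^c(M_1\oplus M_2)=\bigoplus_{c_1+c_2=c}\mu_+\big(\sS^{c_1}M_1\boxtimes\sS^{c_2}M_2\big),
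\end{equation}
where $\mu$ is multiplication of monic polynomials. By the factorization of $\Delta$, the components of $(x_1+x_2)^{(c)}$ are $\pm x_1^{(c_1)}\boxtimes x_2^{(c_2)}$ times the resultant of the two polynomials. Also
\begin{equation}\label{eq:pauli}
\sS^c\cB=0\qquad(c\ge2),
\end{equation}
because the symmetric group acts trivially on $\C[\tau]/(\tau_1,\dots,\tau_c)\otimes_{\C[h]}\cD_h$.

Let $\nabla=\pa_\tau-\sum_{k\ge0}\al_k\tau^{-k-1}$. This operator annihilates $\chi(s-\tau;\al)$, viewed as a function of $\tau$.

\begin{lemma}\label{lem:power}
Let $p(s)$ be monic of degree at most $c$, with coefficients in $\C[\ep]$, and suppose that $P=p(\tau)\nabla$ has polynomial coefficients. Then $\sS^c(\cD/\cD P)$ is generated by $1^{(c)}$. Its relations are the operators $v-v(\chi)/\chi$, where $v$ runs through the vector fields given by the increments
$$
v(h)=s^kh\bmod p\quad(k<\deg p),\qquad v(h)=s^kp\quad(k<c-\deg p).
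$$
\end{lemma}

\begin{proof}
Let $P_l$ be $P$ in the variable $\tau_l$, and let ${}^tP_l$ be its transpose. As a right module, the direct image is $\C[\tau]\otimes_{\C[h]}\cD_h$ modulo the elements $\sum_l{}^tP_l\circ G_l$. The alternating part of $\C[\tau]\otimes_{\C[h]}\cD_h$ is $\Delta\cD_h$. An alternating family $(G_l)$ is determined by $G_1$, which is alternating in $\tau_2,\dots,\tau_c$. Such families are therefore generated over $\cD_h$ by
$$G_l=\Delta\,g(\tau_l)/h'(\tau_l),$$
where $g(s)$ is a polynomial with coefficients in $\C[h,\ep]$ and $h'=dh/ds$. Divide the relation by $\Delta$ and transpose with respect to $dh=\pm\Delta\,d\tau$. The relations of the left module are then
$$\sum_l\frac{g(\tau_l)}{h'(\tau_l)}P_l .$$
This first order operator annihilates $\chi(h)=\prod_l\chi(s-\tau_l)$. By Lagrange interpolation, its vector field has increment $-gp\bmod h$. These increments are exactly the polynomials of degree $<c$ in the ideal $(p,h)$, and those in the statement generate them.
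\end{proof}

Put $M=\cD/\cD\tau^n\nabla$. Lemma \ref{lem:power} gives $\sS^nM=\cN_n(\al)$ with $1^{(n)}=\bg$. We next choose a quotient $M^0$ of $M$ and a generator $x_0$ of it.

In the non-logarithmic case let $M'=M^0=\cD/\cD\tau^m\nabla$ and $x_0=1$.

In the logarithmic case let
$$M'=\cD[\ep]/\cD[\ep](\tau-\ep)(\tau\pa+1),\qquad M^0=M'/\ep M'.$$
A direct computation shows that $\vartheta(1)=-(\tau\pa+1)$ defines an operator $\vartheta$ on $M'$ with $\vartheta^2=0$ on $M^0$. Multiplication by $\tau$ is bijective on $M'[\ep^{-1}]$. We put $x=\tau^{a+1}\cdot1$ and $x_0=\CT(x)$.

\begin{lemma}\label{lem:one}
The assignment $1\mapsto\big(x_0,(\tau^{-k})_{k\in J}\big)$ defines an isomorphism $M\simeq M^0\oplus\cB^J$.
\end{lemma}

\begin{proof}
The operator $\tau^n\nabla$ kills $\tau^{-k}\in\cB$ for $k\le n-m$.

In the non-logarithmic case, the kernel of $M\to M^0$ is generated by $\tau^m\nabla$ and is isomorphic to $\cD/\cD\tau^{n-m}\simeq\cB^{n-m}$. On $\ker(\tau^{n-m}|\cB)$, the operator $\tau^m\nabla$ is triangular in the basis $\tau^{-k}$. Its diagonal entries are $-\al_{m-1}$ if $m\ge2$ and $-k-a$ if $m=1$, and they are non-zero. So the kernel of $M\to M^0$ maps isomorphically onto $\cB^J$.

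In the logarithmic case, $\tau^{-a-1}x_0=1$. Hence $x_0$ generates $M^0$ and is killed by $\tau^{-a}(\tau\pa-a)$. Since $-a\le n-1$, the map is well defined. From $(\vartheta+\tau\pa-a)x=0$ we get $(\tau\pa-a)^2x_0=0$. Thus the components of the image of $1$ are generalized eigenvectors of $\tau\pa$ with the distinct eigenvalues $a$ and $-k$ $(k\in J)$. Each generates its summand, so the map is onto. Both sides have length $n+1$.
\end{proof}

By Lemma \ref{lem:power}, for monic $q$ of degree $c\ge\deg\pi$ we have $\sS^cM'=\cN'(\bar q)\boxtimes\C[\hat q]$. In the logarithmic case the lemma is applied with $\chi=h_0^{-1}$.

\begin{lemma}\label{lem:CT}
In the logarithmic case this identification respects $\vartheta$, and
$$x_0^{(c)}=\pm\CT\big(q(0)^{a+1}1^{(c)}\big).$$
\end{lemma}

\begin{proof}
After inverting $\ep$, the two operators $\vartheta$ differ by an endomorphism of $\cN_1(-1)\boxtimes\cN_1(0)\boxtimes\C[\hat q]$. This endomorphism is a scalar in $\C[\ep^{\pm1}]$. Both operators kill the generator away from $q(\ep)=0$, so the scalar is zero. Hence the expansion on $\sS^cM'$ is the one induced from $M'$.

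The map $M'\to\C[\tau^{\pm1},\ep]$, $1\mapsto\tau^{-1}$, carries $\vartheta$ to $\ep\pa/\pa\ep$ and $x$ to $\tau^a$. Modulo $\ep$ its kernel is a submodule $\cB\subset M^0$. So the expansion of $x$ is $x_0+x_1$, where $x_1\in\cB((\ep))$ has no constant term. Apply (\ref{eq:binom}) and (\ref{eq:pauli}) to the sum map $M^0\oplus\cB\to M^0$. We find that $(x_0+x_1)^{(c)}-x_0^{(c)}$ is linear in $x_1$, and so has no constant term. Finally $x^{(c)}=\pm q(0)^{a+1}1^{(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decomp}]
Apply $\sS^n$ to Lemma \ref{lem:one}. By (\ref{eq:binom}) and (\ref{eq:pauli}),
$$
\cN_n(\al)\simeq\bigoplus_{\ka\subset J}\mu_+\big(\cB^{\boxtimes\#\ka}\boxtimes\sS^{n-\#\ka}M^0\big),\qquad
\mu(\tau,q)=q\prod_{k\in\ka}(s-\tau_k).
$$
Up to a sign, which we absorb in the isomorphism, the $\ka$-component of $\bg$ is
\begin{equation}\label{eq:component}
\Delta(\tau)\prod_{k\in\ka}\big(\tau_k^{-k}q(\tau_k)\big)\cdot x_0^{(n-\#\ka)}.
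\end{equation}

Factor $\mu$ into the embedding $(\tau,q)\mapsto(\tau,\mu(\tau,q))$, whose image is $\{\rho=0\}$, and the projection forgetting $\tau$. The embedding adds the factor $\cB^{\boxtimes\#\ka}(\rho)$, with Jacobian $\pm1$. The projection takes the cokernel of the $\pa/\pa\tau_k$ on a module supported on $\tau=0$. By Kashiwara's equivalence, the residue at $\tau=0$ identifies this cokernel with $\cP^0_\ka$. These operations are functorial in the last factor, so they commute with $\CT$. By Lemma \ref{lem:CT}, the element (\ref{eq:component}) therefore becomes, up to sign, the expression (\ref{eq:gk}) formed with the monic polynomial $s^n+h$ in place of $h$.

To remove the leading term, form (\ref{eq:gk}) with $h_ns^n+h$, where $h_n$ is a further coordinate. The result is an element $\sum_lh_n^l\bg_{\ka,l}$ of $\cP^0_\ka\boxtimes\C[h_n]$ of degree $a$. So $\bg_{\ka,l}$ has degree $a-l$, and $\bg_{\ka,0}=\bg_\ka$. At $h_n=1$ this element is the image of $\bg$, which has degree $a$. Hence $\bg_{\ka,l}=0$ for $l>0$.
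\end{proof}

\section{The isomorphism between $\bigoplus H_\ka$ and $\Sol_z(\al)$}\label{sec:iso}
We restore the index $i$. For $\ka=(\ka_i)$, let $\cP_\ka$, $\cP_\ka^0$, $\bw_\ka$ and $\bg_\ka$ be the exterior tensor products over $i$ of the objects of \S\ref{sec:decomp}. Each logarithmic index has its own $\ep_i$ and $\vartheta_i$. These modules are homogeneous, and the operators $\tau_{i,k}$, $\pa/\pa\tau_{i,k}$, $\ep_i$, $\vartheta_i$ act on $\Phi(\cP_\ka)$ by functoriality.

\begin{lemma}\label{lem:compare}
There is an isomorphism $\cH\simeq\Phi(\cP_\ka)|_S$ of $\cD_S$-modules which sends the class of $\omega_\ka$ to $[\bw_\ka]$. It is compatible with restriction to $\tau=0$.
\end{lemma}

\begin{proof}
Call $q_i(0)$ for entire $i$ and $q_i(\ep_i)$ for logarithmic $i$ the boundary coordinates. By Lemma \ref{lem:basic}, after inverting the $\ep_i$ the module $\cP_\ka$ is the exterior product of the following factors:
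\begin{itemize}
\item a delta module for each coefficient of the $\rho_i$;
\item the module $\cD/\cD x\pa_x$ for each boundary coordinate $x$;
\item the connection generated by $\chi(q_i;\al_i)$, with $q_i(0)$ inverted, for each polar $i$;
\item a polynomial ring.
\end{itemize}
Let $\bu^\circ$ be the product of their generators. Then $\bw_\ka=G\bu^\circ$, where
$$G=\prod_{i,k}q_i(\tau_{i,k})\prod_{i\ \mathrm{entire}}q_i(0)^{a_i}.$$

The sheaf $\cP_\ka^\sharp$ over $S$ is a direct image from the open set $U\subset Y\times S$ where the polar $q_i(0)$ are non-zero. This set is affine by (\ref{eq:E}). So $\Phi(\cP_\ka)|_S$ is the quotient of $\Gamma(U,\cP_\ka^\sharp)$ by the vertical Lie derivatives.

The sheaf $\cK$ of relative twisted $r'$-forms on $T_S$ is locally generated by $\omega_\ka/G$. Send this generator to $\bu^\circ(z/e)\Omega_e$. The resulting map $\cK\to\cP_\ka^\sharp$ is independent of the frame. By $(*)$, near a point of $T_S$ there are fibre coordinates $(\rho,x,t)$, where $x$ consists of the boundary coordinates vanishing there. Trivialize the rank one connection analytically. Then $\cP_\ka^\sharp$ is the module over the ring $\cD_{U/S}$ of vertical operators with one generator and the relations
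\begin{equation}\label{eq:relations}
\rho_l,\qquad x_l\pa_{x_l},\qquad\pa_{t_l},
\end{equation}
and the coordinate fields of $S$ kill the generator. It follows that our map commutes with Lie derivatives along all vector fields on $U$ tangent to $T_S$ and to the components of $D_S$.

Let $\cD^\circ\subset\cD_{U/S}$ be generated by the functions and the vertical fields of this kind. The operators (\ref{eq:relations}) lie in $\cD^\circ$ and are relations in $\cK$. Hence the map of right modules
$$\cK\otimes_{\cD^\circ}\cD_{U/S}\to\cP_\ka^\sharp|_U$$
is an isomorphism. Tensoring with $\cO_U$ over $\cD_{U/S}$ identifies $\Phi(\cP_\ka)|_S$ with $\Gamma(\cK)$ modulo the forms $\Lie_w\psi=d(\iota_w\psi)$, with $w$ vertical and tangent to $D_S$. The forms $\iota_w\psi$ span the twisted $(r'-1)$-forms which pull back to zero on $D_S$, so this quotient is $\cH$. A vector field on $S$ acts on both sides through a tangent lift, which gives $\cD_S$-linearity. The same argument applies on $\tau=0$.
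\end{proof}

\begin{lemma}\label{lem:lattice}
Near $(z,\ep)=(\dot z,0)$, the module $\cE=\Phi(\cP_\ka/(\tau)\cP_\ka)$ is locally free of finite rank. The operators $\pa/\pa z$ and $\vartheta_i$ define on it a flat logarithmic connection with nilpotent residues, and $\cE/(\ep)\cE=\Phi(\cP^0_\ka)$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\cP_\ka$ by all the $\tau_{i,k}$ and any subset of the $\ep_i$. We first show that all $\Phi^k(Q)$ are coherent near $(\dot z,0)$.

Filter $Q^\sharp$ locally by the order in $y$. The graded module is a quotient of $\cO[y]$, supported on $\rho=0$, and killed by the symbols of the first order relations. At $\ep=0$ and a point $h$ with $\rho=0$, the vector fields of these relations span a space containing the ideal $hA$. A vector field $w$ on $Y$ acts on the graded module by $\sum_bw(z_b/e_i)y_b$. The condition $\dot z\in X$ says that
$$d(\dot z/e)(\Theta_{Y,t})+hA=A,\qquad h=\dot z(t)/e(t).$$
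So these linear forms and the symbols together span all linear forms in $y$. Therefore $Q^\sharp$ is locally cyclic over the vertical differential operators near $Y\times\{(\dot z,0)\}$. A coherent module over this ring has a resolution by modules induced from coherent sheaves, and the de Rham complex of an induced module resolves the inducing sheaf. Coherence of $\Phi^k(Q)$ now follows from the projectivity of $Y$.

Next let $\ep=\ep_i$ be one of the remaining variables and $\vartheta=\vartheta_i$. We show that $\ep$ is injective on each $\Phi^k(Q)$, by an argument of the type used in \cite{Sb}. Consider the long exact sequence of
$$0\to Q\xrightarrow{\ \ep\ }Q\to Q/\ep Q\to0,\qquad\vartheta\ep=\ep(\vartheta+1).$$
It shows that $\vartheta$ is nilpotent on the cokernel of $\ep$ on $\Phi^k(Q)$, and that $\vartheta+1$ is nilpotent on the kernel. Suppose that the $\ep$-torsion submodule $W$ is non-zero. By coherence there is $c\ge0$ with $\ep^cW\ne0=\ep^{c+1}W$. Since $W/\ep W$ embeds in the cokernel, $\vartheta-c$ is nilpotent on $\ep^cW$. But $\ep^cW$ lies in the kernel, so $c=-1$, a contradiction.

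Thus $\Phi^k(Q/\ep Q)=\Phi^k(Q)/\ep\Phi^k(Q)$. By induction the $\ep_i$ form a regular sequence on $\cE$, with quotient $\Phi(\cP^0_\ka)$. This quotient is a coherent sheaf with a connection, hence locally free. So $\cE$ is locally free near $(\dot z,0)$, and we have seen that its residues are nilpotent.
\end{proof}

For a polynomial in the $\log\ep_i$ whose coefficients are Laurent series in the $\ep_i$, let $\fp$ denote the term free of all $\ep_i$ and $\log\ep_i$. If no index is logarithmic, $\fp$ is the identity.

\begin{theorem}\label{th:main}
Assume $(\ref{eq:E})$ and let $\dot z\in X$. For every $\ka$ and every $\gamma\in H_\ka$, the expression
\begin{equation}\label{eq:period}
\jmath_\ka(\gamma)=\fp_{\ep\to0}\ \Res_{\tau=0}\Big(\int_\gamma\omega_\ka\Big)\prod_i\Big(\Delta(\tau_i)\prod_{k\in\ka_i}\frac{d\tau_{i,k}}{\tau_{i,k}^{\,k}}\Big)
\end{equation}
is a well-defined holomorphic germ at $\dot z$. The map
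$$
\sum_\ka\jmath_\ka:\ \bigoplus_\ka H_{r-|\ka|}(T_\ka,D_\ka;\cL_\ka)\longrightarrow\Sol_{\dot z}(\al)
$$
is an isomorphism, compatible with analytic continuation in $X$.

In particular, suppose that $\al_{i,n_i-1}\ne0$ whenever $n_i\ge2$. Then $\gamma\mapsto\int_\gamma\omega$ is an isomorphism $H_r(T,D;\cL)\simeq\Sol_{\dot z}(\al)$, where
$$T=Y-\bigcup_{i\ \mathrm{polar}}\{z_{i,0}=0\},\qquad D=T\cap\bigcup_{i\ \mathrm{entire}}\{z_{i,0}=0\}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:direct} and Theorem \ref{th:decomp}, we have an isomorphism
\begin{equation}\label{eq:sum}
\bigoplus_\ka\Hom_{\cD_Z}(\Phi(\cP^0_\ka),\cO_{\dot z})\simeq\Sol_{\dot z}(\al),\qquad
(\Lambda^0_\ka)\mapsto\sum_\ka\Lambda^0_\ka([\bg_\ka]).
\end{equation}

Fix $\ka$. By Proposition \ref{prop:GM} and Lemma \ref{lem:compare}, $\gamma\mapsto\Lambda=\int_\gamma$ identifies $H_\ka$ with the space of horizontal linear forms on $\cE$ at $(\dot z,\ep)$, for small $\ep_i>0$. We apply the normal form of a flat logarithmic connection with nilpotent residues \cite[Chapter II, \S5]{D} to Lemma \ref{lem:lattice}. It gives a holomorphic frame $v$ of $\cE$ near $(\dot z,0)$ with $\pa v/\pa z=0$ and $\vartheta_iv=N_iv$, where the $N_i$ are constant commuting nilpotent matrices. Hence
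$$\Lambda(v)=\exp\Big(\sum_iN_i\log\ep_i\Big)c$$
with an arbitrary constant vector $c$. So $\Lambda$ maps $\cE$ to $\cO_{(\dot z,0)}[\log\ep]$. Its finite part induces the horizontal form $\Lambda^0$ on $\cE/(\ep)\cE=\Phi(\cP^0_\ka)$ with $\Lambda^0(v)=c$. Thus $\gamma\mapsto\Lambda^0$ is a bijection from $H_\ka$ onto the $\ka$-th summand of (\ref{eq:sum}).

It remains to compute $\Lambda^0([\bg_\ka])$. Let $\bw'$ be the residue in (\ref{eq:gk}), taken for all $i$, so that $\bg_\ka=\CT(\bw')$. Integration commutes with the $\pa/\pa\tau_{i,k}$ by Proposition \ref{prop:GM}. So the residue in (\ref{eq:period}) equals $\Lambda([\bw'])$, and its finite part exists. Put $Q=\cP_\ka/(\tau)\cP_\ka$, and choose $l$ with $\bw'\in Q_l=(\prod\ep_i)^{-l}Q$. On the degree $a$ part of
$$Q_l\Big/\sum_i\ep_i^{l+1}Q_l,$$
the form $\Lambda$ gives a map to the correspondingly truncated expansions in $\ep$ and $\log\ep$. This map carries $\vartheta_i$ to $\ep_i\pa/\pa\ep_i$, so it respects the projections onto the joint generalized kernels. On the source this projection is $\CT$. On the target it extracts the terms of order zero in every $\ep_i$. Setting $\log\ep_i=0$ gives $\jmath_\ka(\gamma)=\Lambda^0([\bg_\ka])$.

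Compatibility with continuation is clear from (\ref{eq:period}). Under the last assumption of the theorem $m_i=n_i$ for all $i$, so every $J_i$ is empty and no index is logarithmic.
\end{proof}

By Example \ref{ex:systems} and the remark after (\ref{eq:E}), we obtain the following.

\begin{cor}
The conclusion of Theorem \ref{th:main} holds for all $n_1,\dots,n_\ell$ and all $\al$ satisfying the homogeneity relation $(\ref{eq:c1})$ in each of the following cases:
\begin{enumerate}
\item the general hypergeometric system $(\ref{eq:KHT})$, for every $r$;
\item complete base-point-free linear systems on a flag variety;
\item very ample linear systems on a smooth projective variety whose canonical bundle is not nef.
\end{enumerate}
\end{cor}

Matsumoto's theorem is case (1) with $r=1$ and all $n_i=1$; the $a_i$ are the orders of his form $u(t)\varphi_0$ at the marked points. The next example shows that the additional summands and the finite parts are both needed.

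\begin{example}
Take $r=1$, $(n_1,n_2,n_3)=(2,1,1)$ and $\al_1=(a_1,\beta)$. Normalize $z_1=1+xts$, $z_2=t$ and $z_3=t-1$. Then $\omega=e^{\beta xt}t^{a_2}(t-1)^{a_3}dt$, and the system reduces to Kummer's equation
$$xF''-(a_1+\beta x)F'-\beta(a_2+1)F=0.$$
Let $\beta=0$. The ordinary periods of $\omega$ are now constant.

If $a_1\ne-1$, then $J_1=\{1\}$. The summand with $\ka_1=\{1\}$ is supported at $t=\infty$, and (\ref{eq:period}) gives the second solution $x^{a_1+1}$.

If $a_1=-1$, the index $1$ is logarithmic and $D$ contains the point $t=-1/(\ep x)$. Since $a_2+a_3=-1$, the integral over a relative cycle ending there is $-\log\ep-\log x+\mathrm{const}+O(\ep)$, for a suitable branch. Its finite part gives the second solution $\log x$.
\end{example}

\begin{example}\label{ex:fail}
Condition (\ref{eq:E}) cannot be omitted. Let all $n_i=1$ and $a\in\N_0^\ell$, and let $\Omega$ come from an isomorphism $K_Y\simeq L^a$. A plane quartic with one moving line is an instance. Then $T=Y$, the system $\cL$ is trivial, and $\omega=\omega_z$ is a holomorphic $r$-form. Let $\gamma\in H_r(Y;\C)$ be Poincar\'e dual to $\omega_{\dot z}$. For all $z$ we have
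$$\int_\gamma\omega_z=\pm\int_Y\omega_z\wedge\omega_{\dot z}=0.$$
On the other hand, $\overline{\omega}_{\dot z}$ is closed, pulls back to zero on $D$, and has a non-zero integral over $\gamma$. So $\gamma$ is non-zero in $H_r(Y,D;\C)$, and the period map is not injective.
\end{example}

\end{document}
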